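\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Mb}{\overline M}
\newcommand{\B}{\mathcal B}
\newcommand{\res}{\operatorname{res}}

\title{Socle pairings on moduli of smooth curves with many markings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $\lambda_g\lambda_{g-1}$-pairing on the tautological ring of $M_{g,n}$ together with the action of $S_n$. In every genus and degree we determine how far from trivial the irreducible constituents of $R^d(M_{g,n})$ can be, and we do the same for the relations beyond the stable range. It follows that $\dim R^d(M_{g,n})$ has exact order $n^{\min(d,g-d)}$ for large $n$. The pairing detects almost all classes if $2d\le g+1$ or $3d\ge 2g-1$, and it misses a positive proportion of them if $g+2\le 2d\le 6g/5$. In particular, a product of two Vandermonde determinants on $M_{10,6}$ is a counterexample to the generalized Faber conjecture of Buryak, Shadrin and Zvonkine. No computer calculation is used.
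\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M_{g,n}$ be the moduli space of smooth curves of genus $g\ge2$ with $n$ marked points. Its \emph{tautological ring} $R^*(M_{g,n})$ is the subring of the rational Chow ring generated by $\psi_1,\dots,\psi_n$ and $\kappa_1,\kappa_2,\dots$.

Two descriptions of this ring have been proposed. The first, due to Faber \cite{Faber} for $n=0$, says that a class vanishes exactly when the socle pairing does not detect it. The second says that the Faber--Zagier relations \cite{PP}, or their pointed extension by the $3$-spin relations \cite{PPZ,Janda}, are complete. Janda and Pixton \cite{JP} computed ranks of socle pairings in order to study the \emph{mystery relations}, which are predicted by the first description but not by the second. Pixton \cite{Pixton} has now shown by computer that one of these is a nonzero class on $M_{25}$; for compact type see \cite{CLS}. Two basic questions remain. How large is the tautological ring, and how much of it does the pairing see?

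We address these questions for fixed $g$ and large $n$. For $n\ge1$ the ring vanishes in degrees $\ge g$ \cite{Ionel,GV}, and Buryak, Shadrin and Zvonkine \cite{BSZ} proved that it has dimension $n$ in degree $g-1$. The socle pairing is the multiplication
\[
R^d(M_{g,n})\times R^{g-1-d}(M_{g,n})\to R^{g-1}(M_{g,n})\cong\Q^n.
\]
We call a class \emph{invisible} if it lies in the left kernel $I^d(M_{g,n})$ of this map, and \emph{visible} otherwise. The generalized Faber conjecture of \cite{BSZ} asserts that $I^d(M_{g,n})=0$. Upper bounds for $\dim R^d(M_{g,n})$ were obtained in \cite{KLLS}.

The symmetric group $S_n$ acts on all of these spaces. Following \cite{CEF}, the \emph{weight} of a nonzero representation is the largest value of $n-\mu_1$ among its irreducible constituents $S^\mu$. By a \emph{relation} we mean a formal polynomial in the $\psi$- and $\kappa$-classes that vanishes on $M_{g,n}$. The following three theorems are our main results.

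\bigskip\noindent
{\bf Weight Theorem.} {\em Let $1\le d\le g-1$ and $n>2d$. Then $R^d(M_{g,n})$ has weight exactly $\min(d,g-d)$. If $3d>g$, then the space of relations of degree $d$ has weight exactly $\min(d,3d-g-1)$.}

\bigskip
Write $\Delta(p,q,s)=(\psi_p-\psi_q)(\psi_p-\psi_s)(\psi_q-\psi_s)$. For $r,u\ge0$, not both zero, and $n\ge3r+2u$, consider the Specht polynomial
\[
F_{r,u}=\prod_{i=1}^r\Delta(3i-2,3i-1,3i)\prod_{i=1}^u(\psi_{3r+2i-1}-\psi_{3r+2i}).
\]

\noindent
{\bf Specht Theorem.} {\em The class $F_{r,u}\in R^{3r+u}(M_{g,n})$ is nonzero if and only if $g\ge5r+2u$, and it is then nonzero in cohomology. It is invisible if $g\le6r+2u-2$.}

\bigskip\noindent
{\bf Growth Theorem.} {\em Fix $1\le d\le g-1$, and put $j=\min(d,g-d)$ and $r=d-j$. There are positive integers $\gamma,\gamma'$ such that, as $n\to\infty$,
\[
\dim R^d(M_{g,n})=\gamma\binom nj+O(n^{j-1}),\qquad
\dim\frac{R^d(M_{g,n})}{I^d(M_{g,n})}=\gamma'\binom nj+O(n^{j-1}).
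\]
We have $\gamma'=1$ if $r=0$ and $\gamma'=j$ if $r>0$, and
\[
\gamma'\le\gamma\le\binom j{\min(r,j-1)}.
\]
If $2\le r\le j/2$, then $\gamma\ge j+\binom jr-\binom j{r-1}$.}

\subsection{Consequences}

The Weight Theorem extends both ends of what was known about the ring. There are no relations for $3d\le g$, by homological stability \cite{Boldsen,Looijenga,MW}. In weight $j$ this range improves to $3d\le g+j$, which is sharp. At the other end, the bound $g-d$ interpolates between the middle degree and the socle of \cite{BSZ}, which has weight one. The general bounds supplied by representation stability \cite{JR,CEF} increase with $d$ and do not show this decrease.

\begin{thm}\label{thm:bsz}
The generalized Faber conjecture fails for $g=10$, for $g=12$ and for every $g\ge14$, whenever $n\ge g-4$. For example,
\[
\Delta(1,2,3)\,\Delta(4,5,6)\in R^6(M_{10,6})
\]
is nonzero, and its product with every class in $R^3(M_{10,6})$ vanishes.
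\end{thm}
\begin{proof}
Apply the Specht Theorem to $F_{2,u}$ if $g=10+2u$, and to $F_{3,u}$ if $g=15+2u$.
\end{proof}

Pulling back Pixton's class already refutes the conjecture in genus $25$. The classes above occur in much lower genus and are explicit. They are also not sporadic, as the next statement shows.

\begin{thm}\label{thm:prop}
Fix $1\le d\le g-1$ and let $n\to\infty$.
\begin{enumerate}
\item[\rm(1)] If $2d\le g+1$ or $3d\ge2g-1$, the invisible classes make up a fraction $O(1/n)$ of $\dim R^d(M_{g,n})$.
\item[\rm(2)] If $g+2\le2d\le6g/5$, this fraction has a positive limit. When $d/g$ stays in a compact subset of $(1/2,3/5]$, the limit tends to $1$ exponentially fast in $g$.
\item[\rm(3)] If $2d=g+2$ and $g\ge8$, then $\gamma=\binom{d-2}2$.
\end{enumerate}
\end{thm}
\begin{proof}
The three cases are $r\le1$ or $r\ge j-1$; $\,2\le r\le j/2$; and $r=2$, $j\ge3$. In the first and third, the bounds of the Growth Theorem agree. In the second, use
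\[
\binom jr-\binom j{r-1}=\frac{j-2r+1}{j-r+1}\binom jr.\qedhere
\]
\end{proof}

\noindent{\bf Remark.}
Our upper bounds use only the $3$-spin relations and their pushforwards. In cases (1) and (3) these relations therefore determine the dimension to leading order, and in case (3) they do so although the pairing does not once $g\ge10$. We expect $\gamma=\binom j{\min(r,j-1)}$ in general, but for $3\le r\le j-2$ we prove only the stated bounds. We do not settle the Faber--Zagier conjecture for $M_g$, and we make no claim about the Gorenstein property for curves with rational tails.

\subsection{Plan of the paper}

Section~\ref{sec:ring} collects the facts we need about tautological classes, representations, integrals and relations. The Weight Theorem is proved in Section~\ref{sec:weight}, the Specht Theorem in Section~\ref{sec:specht}, and the Growth Theorem in Section~\ref{sec:growth}.

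\section{The tautological ring}\label{sec:ring}

\subsection{Tautological classes}

From now on $n\ge1$. We use the Arbarello--Cornalba classes $\kappa_k=\pi_*(\psi_{n+1}^{k+1})$, so that $\kappa_0=2g-2+n$. Let $\mathsf P_n$ be the graded polynomial ring on $\psi_1,\dots,\psi_n,\kappa_1,\kappa_2,\dots$. The \emph{length} of a nonzero polynomial is the largest number of $\kappa$-factors in one of its monomials.

The space $M_{g,n+1}$ is the complement of the $n$ sections in the universal curve $\pi$ over $M_{g,n}$. The class $\psi_{n+1}$ extends to this curve as the first Chern class of $\omega_{\log}$, which is trivial along the sections. Hence there is a well-defined \emph{trace}
\[
\tau\colon A^d(M_{g,n+1})\to A^d(M_{g,n}),\qquad\tau(\alpha)=\pi_*(\psi_{n+1}\bar\alpha),
\]
where $\bar\alpha$ is any extension of $\alpha$ over the sections. It is $S_n$-equivariant, and
\begin{equation}\label{eq:trace}
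\tau(\psi_{n+1}^k\,\pi^*\alpha)=\kappa_k\,\alpha\qquad(k\ge0).
\end{equation}

\begin{lem}\label{lem:trace}
The pullback $A^*(M_{g,n})\to A^*(M_{g,n+1})$ is injective. Every class in $R^d(M_{g,n})$ is the iterated trace of a polynomial in $\psi$-classes alone on some $M_{g,n'}$.
\end{lem}
\begin{proof}
The first statement is \eqref{eq:trace} with $k=0$. On $M_{g,n+1}$ we have $\pi^*\psi_p=\psi_p$ and $\pi^*\kappa_k=\kappa_k-\psi_{n+1}^k$, so pullback does not increase length. The second statement now follows from \eqref{eq:trace} by induction on the length.
\end{proof}

We will therefore add markings freely when proving relations.

For a power series $f=1+\sum_{k\ge1}f_kt^k$ with $\log f=\sum l_kt^k$, put $\kappa[f]=\exp(-\sum l_k\kappa_k)$. Then $\kappa[fh]=\kappa[f]\kappa[h]$, and by \cite{MZ}
\begin{equation}\label{eq:MZ}
\kappa[f]=\sum_{m\ge0}\frac1{m!}\,\pi_{m*}\prod_{q=n+1}^{n+m}\psi_q\bigl(1-f(\psi_q)\bigr)\quad\text{on }\Mb_{g,n},
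\end{equation}
where $\pi_m$ forgets $m$ markings. For a partition $\nu$, let $\mathsf k_\nu$ be the coefficient of $f_\nu=\prod f_{\nu_i}$ in $\kappa[f]$. It is a nonzero multiple of $\kappa_\nu$ plus terms of smaller length. The elements $\psi^k\mathsf k_\nu$ thus form a basis of $\mathsf P_n$ adapted to the length.

\subsection{Notation concerning representations}\label{sec:reps}

Put $a_i=2i-1$ and $b_i=2i$. For $2j\le n$, a vector in a representation of $S_n$ is \emph{$j$-alternating} if each of the transpositions $(a_1b_1),\dots,(a_jb_j)$ acts on it by $-1$.

By Young's rule, the $j$-alternating vectors in $S^\mu$ form a space whose dimension is the Kostka number $K_{\mu',(2^j,1^{n-2j})}$. This is nonzero exactly when $\mu_1\le n-j$. So a representation has weight at least $j$ exactly when it contains a nonzero $j$-alternating vector. If $\mu=(n-j,\bar\mu)$, the first column of every tableau being counted is forced, and the Kostka number equals $\dim S^{\bar\mu}$. In this case the hook formula gives
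\[
\dim S^\mu=\dim S^{\bar\mu}\cdot\binom nj+O(n^{j-1}).
\]

Each monomial of degree $d$ involves at most $d$ markings, and the number of orbits of monomials is bounded independently of $n$. Hence $\mathsf P_n^d$ has weight at most $d$ and a bounded number of constituents. If $W$ is a subquotient of $\mathsf P_n^d$ of weight at most $j$, it follows that
\begin{equation}\label{eq:dim}
\dim W=\dim\{j\text{-alternating vectors in }W\}\cdot\binom nj+O(n^{j-1}).
\end{equation}

\subsection{Integral calculations}\label{sec:int}

Define a linear form by $\B(t^k)=1/(2k+1)!!$ for $k\ge-1$, where $(-1)!!=1$. Call $c\in\mathbb Z^n$ \emph{admissible} if all $c_p\ge-1$, with at most one equality. Faber's formula \cite{Faber,GP,Givental} states that for admissible $c$ with sum $|c|=g-2$,
\begin{equation}\label{eq:faber}
\int_{\Mb_{g,n}}\lambda_g\lambda_{g-1}\prod_p\psi_p^{c_p+1}=C_g\,(2g-3+n)!\prod_p\B(t^{c_p}),\qquad C_g\ne0.
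\end{equation}
The case with an entry $-1$ follows from the usual one by the string equation.

For admissible $c$, the class $\lambda_g\lambda_{g-1}\prod\psi_p^{c_p+1}$ restricts to zero on every boundary divisor. Indeed, $\lambda_g\lambda_{g-1}$ vanishes on all of them except those with a rational tail. A rational tail with $m$ markings moves in dimension $m-2$ and carries at least $m-1$ of the $\psi$-factors. For a partition $\nu$ with $|c|+|\nu|=g-2-d$ we therefore get a linear form
\[
T_{c,\nu}(\alpha)=\int_{\Mb_{g,n}}\bar\alpha\,\kappa_\nu\,\lambda_g\lambda_{g-1}\prod_p\psi_p^{c_p+1}
\]
on $R^d(M_{g,n})$. We call it a \emph{test} with exponents $c$. Tests are also defined on the image of $R^d(M_{g,n})$ in cohomology, since a cohomology class vanishing on $M_{g,n}$ is a sum of pushforwards from boundary divisors \cite{Deligne}.

In degree $g-1$ there are $n$ tests. By \eqref{eq:faber}, their matrix on the classes $\psi_p^{g-1}$ is proportional to $(1+(2g-2)\delta_{pq})$, which is invertible. As $\dim R^{g-1}(M_{g,n})=n$, they form a basis of the dual space. Hence \emph{a class is invisible if and only if all tests vanish on it}.

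To compute tests, introduce series $\eta_p=\sum_{k\ge0}\eta_{p,k}t^k$, and give $f_k$ and $\eta_{p,k}$ degree $k$. We identify a linear form on $\mathsf P_n^d$ with its value on the degree $d$ part of $\kappa[f]\prod\eta_p(\psi_p)$. This value is a polynomial of degree $d$ in the $f_k$ and $\eta_{p,k}$. The coefficient of $f_\nu\prod\eta_{p,k_p}$ in it is the value of the form on $\psi^k\mathsf k_\nu$. Put
\[
\rho_i=(2i+1)!!\,\frac{\B(t^if)}{\B(f)}\qquad(i\ge1),
\]
and assign to $\rho_i$ and $\B(t^c\eta_p)$ the \emph{costs} $i$ and $c$, respectively.

\begin{lem}\label{lem:tests}
Let $c$ be admissible and let $W$ be a monomial in the $\rho_i$. If $W\prod_p\B(t^{c_p}\eta_p)$ has total cost $g-2-d$, then the degree $d$ part of
\[
\B(f)^{-(2g-2+n)}\;W\prod_p\B(t^{c_p}\eta_p)
\]
is a linear combination of tests.
\end{lem}
\begin{proof}
Let $N=2g-2+n$. By \eqref{eq:MZ}, \eqref{eq:faber} and the binomial series, the integral of $\lambda_g\lambda_{g-1}\kappa[f]\prod\psi_p^{c_p+1}\eta_p(\psi_p)$ is a nonzero constant times the part of degree $g-2-|c|$ of $\B(f)^{-N}\prod\B(t^{c_p}\eta_p)$. Replace $f$ by $fh$, where $h=1+\sum h_it^i$. This multiplies the integrand by $\kappa[h]$, and it multiplies $\B(f)^{-N}$ by
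\[
\Bigl(1+\sum_i\frac{h_i\rho_i}{(2i+1)!!}\Bigr)^{-N}.
\]
The coefficient of $h_\nu$ here is a nonzero multiple of $\prod\rho_{\nu_i}$.
\end{proof}

\subsection{The $3$-spin relations}

Let
\begin{align*}
H_0(z)&=\sum_{k\ge0}\frac{(6k)!}{(2k)!(3k)!}z^k=1+60z+\cdots,\\
H_1(z)&=\sum_{k\ge0}\frac{1+6k}{1-6k}\,\frac{(6k)!}{(2k)!(3k)!}z^k=1-84z+\cdots.
\end{align*}
The $3$-spin relations were proved in cohomology in \cite{PPZ} and in Chow in \cite{Janda}. We need only their restriction to $M_{g,n}$. It states that for $\sigma\in\{0,1\}^n$,
\begin{equation}\label{eq:spin}
\Bigl[\kappa[H_0]\prod_pH_{\sigma_p}(\psi_p)\Bigr]_d=0\quad\text{if }3d-g-1-|\sigma|\text{ is even and nonnegative.}
\end{equation}

We use the well-known origin of $H_0$ and $H_1$ in the Airy integral. For a polynomial $\varphi(s)$, let $\langle\varphi\rangle$ be the expansion in powers of $x$ of $(2\pi t)^{-1/2}\int\varphi(s)e^{(-s^2/2+xs^3)/t}\,ds$. Explicitly,
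\begin{equation}\label{eq:gauss}
\langle s^k\rangle=\sum_{m\equiv k\ (2)}(k+3m-1)!!\,\frac{x^m}{m!}\,t^{(k+m)/2}.
\end{equation}
For a polynomial in $s_1,\dots,s_n$ we apply this in each variable, with $t=\psi_p$ for $s_p$.

\begin{lem}\label{lem:gauss}
Let $P(s_1,\dots,s_n)$ be homogeneous of degree $3d-g-1$ and invariant under simultaneous translation of the variables. Then the coefficient of $x^{g+1-d}$ in $\kappa[\langle1\rangle]\,\langle P\rangle$ is a relation of degree $d$.
\end{lem}
\begin{proof}
Put $y=1-6xs$ and $z=x^2t/8$. Formula \eqref{eq:gauss} gives $\langle1\rangle=H_0(z)$ and $\langle y\rangle=H_1(z)$. Since $y^2-1=-12x(s-3xs^2)$, integration by parts gives
\[
\langle y^{k+2}\rangle=\langle y^k\rangle+576\,k\,z\,\langle y^{k-1}\rangle.
\]
So $\langle y^k\rangle$ is a linear combination of series $z^iH_\sigma(z)$ with $k-3i-\sigma$ even and nonnegative. It follows that the degree $d$ part of $\kappa[\langle1\rangle]\langle P(y_1,\dots,y_n)\rangle$ is a combination of relations \eqref{eq:spin} multiplied by $\psi$-monomials. By the assumptions on $P$ we have $P(y)=(-6x)^{3d-g-1}P(s)$. Finally, by \eqref{eq:gauss}, the degree $d$ part of $\kappa[\langle1\rangle]\langle P(s)\rangle$ is its term in $x^{2d-(3d-g-1)}$.
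\end{proof}

It is convenient to rescale the $\psi$-monomials. We define a linear, $S_n$-equivariant bijection $Q\mapsto[Q]$ from $\Q[X_1,\dots,X_n]$ to $\Q[\psi_1,\dots,\psi_n]$ by
\[
[X^e]=\prod_p(2e_p+1)!!\,\psi_p^{e_p}.
\]
It is not multiplicative.

\section{The Weight Theorem}\label{sec:weight}

\subsection{Detecting short polynomials}

\begin{lem}\label{lem:length}
A nonzero polynomial $F\in\mathsf P_n^d$ of length $\ell$ is visible if $2d+\ell\le g-1$.
\end{lem}
\begin{proof}
We construct two kinds of factors to use in Lemma~\ref{lem:tests}. The \emph{order} of a term is its number of factors $f_k$.

First, for each $m\ge1$ there is a polynomial $G_m(\rho)$ of cost $m+1$ with
\begin{equation}\label{eq:G}
G_m=\sum_{k\ge m}\chi_kf_k+(\text{terms of order}\ge2),\qquad\chi_m\ne0.
\end{equation}
To see this, put $R_i(k)=\prod_{h=1}^i\frac{2h+1}{2k+2h+1}$. For $2\le i\le m+1$, the expression $\rho_i\rho_1^{m+1-i}-\rho_1^{m+1}$ has no constant term, and its coefficient of $f_k/(2k+1)!!$ is
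\[
R_i(k)-iR_1(k)+i-1.
\]
These $m$ rational functions of $k$ are linearly independent, as their poles show. They vanish at $k=0$ and at $k=-1$. Over the common denominator $\prod_{h=1}^{m+1}(2k+2h+1)$ their numerators have degree at most $m+1$, so they span all multiples of $k(k+1)$ of such degree. The combination with numerator $(k+1)k\cdots(k-m+1)$ gives \eqref{eq:G}.

Second, for each marking $p$ and each $m\ge0$ there is an expression $L_{p,m}$ of cost $m-\delta_{p1}$ with
\begin{equation}\label{eq:L}
L_{p,m}=\sum_{k\ge m}\chi'_k\eta_{p,k}+(\text{terms of order}\ge1),\qquad\chi'_m\ne0.
\end{equation}
It is a combination of the $\rho_1^{m-c}\,\B(t^{c-\delta_{p1}}\eta_p)$ with $0\le c\le m$. Indeed,
\[
(2k+2m+1-2\delta_{p1})!!\;\B(t^{k+c-\delta_{p1}})
\]
is a polynomial in $k$ of degree $m-c$, so a suitable combination of these equals $k(k-1)\cdots(k-m+1)$.

Now choose a basis element $\psi^k\mathsf k_\nu$ occurring in $F$, where $\nu$ has $\ell$ parts. The product $\prod_pL_{p,k_p}\prod_iG_{\nu_i}$ has cost $d+\ell-1\le g-2-d$. After multiplying by a power of $\rho_1$ we may apply Lemma~\ref{lem:tests} to it. By \eqref{eq:G} and \eqref{eq:L}, the resulting form is a nonzero multiple of $f_\nu\prod\eta_{p,k_p}$ plus terms of order greater than $\ell$. The latter vanish on $F$, so the form does not.
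\end{proof}

\begin{lem}\label{lem:alt}
Let $j\ge1$ and $3d\le g+j$. Then every nonzero $j$-alternating $F\in\mathsf P_n^d$ is visible.
\end{lem}
\begin{proof}
Each monomial of $F$ has positive degree in each of the $j$ pairs, so $F$ has length $\ell\le d-j$. If $\ell<d-j$, then $2d+\ell\le g-1$ and Lemma~\ref{lem:length} applies.

If $\ell=d-j$, the part of $F$ of length $\ell$ is a nonzero multiple of $\kappa_1^\ell\prod_i(\psi_{a_i}-\psi_{b_i})$. Take $c_{a_1}=-1$, $c_{a_i}=1$ for $2\le i\le j$, and all other $c_p=0$. Together with $G_1^\ell$ this has cost $j-2+2\ell\le g-2-d$, and we complete it by a power of $\rho_1$. The resulting form kills all polynomials of length less than $\ell$. Its value on $F$ is a nonzero multiple of $(1-\frac13)(\frac1{15}-\frac19)^{j-1}$.
\end{proof}

\begin{lem}\label{lem:rank}
Let $j=g-d$, and assume $1\le j<d$ and $n>2j$. On the $j$-alternating classes in $R^d(M_{g,n})$, the tests span a space of dimension exactly $j$.
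\end{lem}
\begin{proof}
A test $T_{c,\nu}$ kills all $j$-alternating classes unless $c_{a_i}\ne c_{b_i}$ for all $i$. Since $|c|+|\nu|=j-2$, this forces one pair to have exponents $\{-1,0\}$ and the other pairs to have $\{0,1\}$. All remaining exponents are $0$, and $\nu$ is empty. Up to sign there are $j$ such tests $T_1,\dots,T_j$, where $T_i$ has $c_{a_i}=-1$.

By \eqref{eq:faber}, the value of $T_i$ on $[X_{2j+1}^{e_0}\prod_l(X_{a_l}^{e_l}-X_{b_l}^{e_l})]$ is a fixed nonzero multiple of
\[
2e_i\prod_{l\ne i}\Bigl(\frac1{2e_l+3}-\frac13\Bigr)=-3(2e_i+3)\prod_l\frac{-2e_l}{3(2e_l+3)}.
\]
Take $e_0=d-j-1$ and $e_l=1+\delta_{kl}$ for $k=1,\dots,j$. Up to nonzero column factors we get the invertible matrix $(5+2\delta_{ik})$.
\end{proof}

\subsection{A family of relations}\label{sec:family}

To apply Lemma~\ref{lem:gauss} we sort monomials in the $s_p$ by parity. Introduce symbols $\epsilon_p$, and for a set $S$ of markings write
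\[
\epsilon_SX^e:=\prod_{p\in S}s_p^{2e_p+1}\prod_{p\notin S}(2e_p+1)s_p^{2e_p}.
\]
Polynomials in the $s_p$ then become polynomials in the $X_p$ and $\epsilon_p$ that have degree at most one in each $\epsilon_p$. The translation operator $\partial=\sum\partial/\partial s_p$ splits as $D+U$, where
\[
D(\epsilon_SQ)=\sum_{p\in S}\epsilon_{S\setminus p}Q,\qquad U(\epsilon_SQ)=\sum_{p\notin S}\epsilon_{S\cup p}\,\square_pQ.
\]
Here and below, a subscript $p$ means that a one-variable operator acts on $X_p$. The operators we need are
\begin{equation}\label{eq:ops}
\begin{aligned}
\square&=4X\partial_X^2+6\partial_X,\\
\mathsf a&=2X^3\partial_X^2+8X^2\partial_X+\tfrac52X,\\
\mathsf b&=\tfrac23X^3\partial_X^2+6X^2\partial_X+\tfrac{21}2X.
\end{aligned}
\end{equation}
Thus $\mathsf aX^e=\frac12(2e+1)(2e+5)X^{e+1}$ and $\mathsf bX^e=\frac16(2e+7)(2e+9)X^{e+1}$. In one variable, \eqref{eq:gauss} gives
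\begin{equation}\label{eq:exp}
\langle Q\rangle=[Q]+x^2[\mathsf aQ]+O(x^4),\qquad
\langle\epsilon Q\rangle=x[XQ]+x^3[X\,\mathsf bQ]+O(x^5).
\end{equation}
We also have $\kappa[\langle1\rangle]=1-\frac{15}2x^2\kappa_1+O(x^4)$.

\begin{lem}\label{lem:extend}
Let $P_0$ be homogeneous in the $s_p$ and of degree $l$ in the $\epsilon_p$, with $DP_0=0$. After adding markings, there is a translation invariant polynomial $P=P_0+P_2+P_4+\cdots$ of the same degree in the $s_p$, in which $P_k$ has degree $l+k$ in the $\epsilon_p$. It satisfies $DP_2=-UP_0$, and it is $j$-alternating if $P_0$ is.
\end{lem}
\begin{proof}
Add $n'\ge\deg P_0$ variables. Let $E_k$ be their $k$th elementary symmetric polynomial divided by $\binom{n'}k$, so that $\partial E_k=kE_{k-1}$. Then
\[
P=\sum_k\frac{(-1)^k}{k!}\,E_k\,\partial^kP_0
\]
is translation invariant. The $\epsilon$-degrees in the $k$th summand are $l,l+2,\dots$. Its part of $\epsilon$-degree $l$ is a multiple of $E_kD^kP_0$, which vanishes for $k\ge1$. The identity $DP_2=-UP_0$ is the part of $\partial P=0$ of $\epsilon$-degree $l+1$.
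\end{proof}

\begin{lem}\label{lem:box}
Let $m=g+1-d$ with $0\le m\le d$, and let $(p_1,q_1),\dots,(p_m,q_m)$ be disjoint pairs of markings. For every $Q\in\Q[X_1,\dots,X_n]$ of degree $d-m$,
\[
\Bigl[Q\prod_{i=1}^m(X_{p_i}-X_{q_i})\Bigr]=0\quad\text{in }R^d(M_{g,n}).
\]
\end{lem}
\begin{proof}
The polynomial $P_0=Q\prod(\epsilon_{p_i}-\epsilon_{q_i})$ satisfies $DP_0=0$ and has degree $2d-m=3d-g-1$ in the $s_p$. Extend it by Lemma~\ref{lem:extend} and apply Lemma~\ref{lem:gauss}. By \eqref{eq:exp}, each $\epsilon$ contributes at least one factor $x$. So only $P_0$ contributes to the coefficient of $x^m$, and it gives the stated class. The added markings are removed by Lemma~\ref{lem:trace}.
\end{proof}

\subsection{Proof of the Weight Theorem}

We first show that every $j$-alternating class in $R^d(M_{g,n})$ vanishes if $d+j>g$. By Lemma~\ref{lem:trace} and the equivariance of $\tau$, it suffices to treat a $j$-alternating $\psi$-polynomial $[Q]$. Then $Q$ is divisible by $\prod_{i\le j}(X_{a_i}-X_{b_i})$. Since $j\ge g+1-d$, Lemma~\ref{lem:box} gives $[Q]=0$. Thus $R^d(M_{g,n})$ has weight at most $\min(d,g-d)$.

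This bound is attained. If $2d\le g$, the class $\prod_{i\le d}(\psi_{a_i}-\psi_{b_i})$ is nonzero by Lemma~\ref{lem:alt}. If $2d>g$, there is a nonzero $(g-d)$-alternating class by Lemma~\ref{lem:rank}.

Now let $3d>g$. Lemma~\ref{lem:alt} excludes nonzero $j$-alternating relations with $j\ge3d-g$, so the relations have weight at most $\min(d,3d-g-1)$. If $j=3d-g-1\le d$, then by \eqref{eq:spin} the degree $d$ part of
\[
\kappa[H_0]\prod_{i\le j}\bigl(H_0(\psi_{a_i})H_1(\psi_{b_i})-H_1(\psi_{a_i})H_0(\psi_{b_i})\bigr)\prod_{p>2j}H_0(\psi_p)
\]
is a $j$-alternating relation. It is a nonzero polynomial, because its coefficient of $\kappa_1^{d-j}\prod\psi_{a_i}$ is $144^j(-60)^{d-j}/(d-j)!$. If instead $3d-g-1>d$, then $2d>g$, and $\prod_{i\le d}(\psi_{a_i}-\psi_{b_i})$ is a relation by the first paragraph. \hfill$\Box$

\section{The Specht Theorem}\label{sec:specht}

\subsection{Two building blocks}

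To prove that an invisible class is nonzero we restrict it to a product of smaller mapping class groups, as Miller \cite{Miller} and Morita \cite{Morita} did for the stable $\kappa$-classes. Let $\Gamma^1_{h,k}$ be the mapping class group of a surface of genus $h$ with $k$ marked points and one boundary circle. Its rational cohomology is that of the circle bundle over $M_{h,k+1}$ with Euler class $\pm\psi_{k+1}$.

\begin{lem}\label{lem:blocks}
The classes $\psi_1-\psi_2\in H^2(\Gamma^1_{2,2};\Q)$ and $\Delta(1,2,3)\in H^6(\Gamma^1_{5,3};\Q)$ are nonzero.
\end{lem}
\begin{proof}
By the Gysin sequence, we must show that $\psi_1-\psi_2$ is not divisible by $\psi_3$ in $H^*(M_{2,3})$, and that $\Delta=\Delta(1,2,3)$ is not divisible by $\psi_4$ in $H^*(M_{5,4})$.

Both classes are nonzero. The test with exponents $(-1,0,0)$ takes a nonzero multiple of $1-\frac13$ on the first. The test with exponents $(-1,0,1,0)$ takes on the second a nonzero multiple of
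\[
\det\begin{pmatrix}1&1&1/3\\1&1/3&1/15\\1/3&1/15&1/105\end{pmatrix}=-\frac{16}{4725}.
\]
A rational multiple of $\psi_3$ is symmetric in the first two markings, which settles the first case.

Suppose that $\Delta=\psi_4\,\beta$. Morphisms of mixed Hodge structures are strict, so we can choose $\beta$ in $W_4H^4(M_{5,4})$, which is the image of $H^4(\Mb_{5,4})$ \cite{Deligne}. By a theorem of Canning, Larson and Payne \cite{CLP}, the group $H^4(\Mb_{g,n};\Q)$ is spanned by tautological classes for all $g$ and $n$. So $\beta$ is a polynomial of degree $2$ in the $\psi$- and $\kappa$-classes. Antisymmetrizing over the first three markings fixes $\Delta$ and kills every polynomial of degree $2$. This gives $\Delta=0$, a contradiction.
\end{proof}

\subsection{Proof of the Specht Theorem}

Write $F=F_{r,u}$, $d=3r+u$ and $j=2r+u$.

Suppose $g\ge5r+2u$. A closed surface of genus $g$ with $n$ marked points contains $r+u$ disjoint subsurfaces, each with one boundary circle, of the following kind. The first $r$ have genus $5$ and contain the triples of markings in $F$. The other $u$ have genus $2$ and contain the pairs. Extending diffeomorphisms by the identity gives a homomorphism from $(\Gamma^1_{5,3})^r\times(\Gamma^1_{2,2})^u$ to the orbifold fundamental group of $M_{g,n}$. The class $\psi_p$ is the Euler class of the cotangent line at the $p$th point, so it pulls back to the corresponding class of the factor containing that point. Hence $F$ pulls back to the external product of the classes in Lemma~\ref{lem:blocks}. This is nonzero by the K\"unneth formula.

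Suppose $g<5r+2u=d+j$. If $d\ge g$, then $F=0$. Otherwise we add markings until $n>2d$. The $S_n$-translates of the polynomial $F$ span the Specht module $S^{(n-j,j-r,r)}$, which has weight $j>g-d$. By the Weight Theorem it maps to zero.

Finally, a test $T_{c,\nu}$ vanishes on $F$ unless the exponents $c_p$ are distinct within each triple and each pair. If no exponent is $-1$, this forces $|c|\ge d$. Allowing one exponent $-1$ lowers the bound by at most $3$. Since $|c|\le g-2-d$, all tests vanish on $F$ when $g\le2d-2=6r+2u-2$. \hfill$\Box$

\section{The Growth Theorem}\label{sec:growth}

\subsection{Reduction to a finite problem}

Let $V_n\subset R^d(M_{g,n})$ be the space of $j$-alternating classes, where $j=\min(d,g-d)$. By the Weight Theorem and \eqref{eq:dim}, the leading coefficients in the Growth Theorem are $\dim V_n$ and the dimension of the visible quotient of $V_n$, once we know that these are independent of $n$.

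If $r=0$, then $V_n$ is spanned by $\prod_{i\le d}(\psi_{a_i}-\psi_{b_i})$, which is visible by Lemma~\ref{lem:alt}. So $\gamma=\gamma'=1$.

From now on let $r\ge1$, so that $g=2j+r$ and $d=j+r$. Lemma~\ref{lem:rank} gives $\gamma'=j$, and Lemma~\ref{lem:box} applies with $m=j+1$. Put $v=X_{2j+1}$. For $e\in\mathbb Z_{\ge0}^j$ with $|e|\le r$, define
\[
\phi(e)=\Bigl[v^{r-|e|}\prod_{i=1}^j(X_{a_i}-X_{b_i})(X_{a_i}+X_{b_i}-2v)^{e_i}\Bigr]\in V_n.
\]
Let $\res$ be the substitution that sends $X_{a_i}$ to $v+\xi_i$ for $i\le j$ and all other $X_p$ to $v$.

\begin{lem}\label{lem:res}
Let $n>2j$, and let $Q\in\Q[X_1,\dots,X_n]$ be $j$-alternating.
\begin{enumerate}
\item[\rm(1)] If $Q$ has degree $d$ and $\res Q=\xi_1\cdots\xi_j\sum_eq_ev^{r-|e|}\xi^e$, then $[Q]=\sum_eq_e\phi(e)$.
\item[\rm(2)] If $Q$ has degree $d-1$, then $\kappa_1[Q]=\frac13(2g-2+n)[vQ]$.
\item[\rm(3)] The $\phi(e)$ span $V_n$. In particular, pullback identifies the spaces $V_n$ for all $n>2j$.
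\end{enumerate}
\end{lem}
\begin{proof}
For (1) we may assume $n\ge2j+2$. Write $Q=G\prod(X_{a_i}-X_{b_i})$, where $G$ is symmetric in each pair. Then $G$ is a polynomial in
\[
v,\qquad X_{a_i}+X_{b_i}-2v,\qquad(X_{a_i}-v)(X_{b_i}-v),\qquad X_p-v\quad(p>2j+1).
\]
A term containing $X_p-v$ gives zero by Lemma~\ref{lem:box}. In a term containing $(X_{a_i}-v)(X_{b_i}-v)$ we may therefore replace the second factor by $X_{b_i}-X_{2j+2}$. These two factors and the $j-1$ other pairs are $j+1$ disjoint differences, so this term also gives zero. The remaining terms are exactly the ones recorded by $\res$.

For (2), apply \eqref{eq:trace} and (1):
\[
\kappa_1[Q]=\tfrac13\tau[X_{n+1}Q]=\tfrac13\tau[vQ]=\tfrac13(2g-2+n)[vQ].
\]

For (3), any element of $V_n$ is the iterated trace of a $j$-alternating $\psi$-polynomial. By (1) this polynomial is a combination of the $\phi(e)$, and $\tau\pi^*$ is multiplication by a scalar.
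\end{proof}

\subsection{A recursion}

Write $1_i$ for the $i$th unit vector.

\bigskip\noindent
{\bf Claim.} {\em For $|e|\le r-1$ and $1\le i\le j$ we have
\begin{equation}\label{eq:rec}
K_i(e)+\sum_{l=1}^j(2e_l+7)(2e_l+9)\,\phi(e+1_l)+\Bigl(36(j-1)+2\sum_{l=1}^je_l(2e_l+13)\Bigr)\phi(e)=0,
\end{equation}
where $K_i(e)=4e_i\bigl((2e_i+7)\,\phi(e+1_i)+(2e_i+4)\,\phi(e)\bigr)$.}

\begin{proof}
The pairs play symmetric roles, so we take $i=1$. Put
\[
q=(X_{a_1}-X_{b_1})\,v^{r-1-|e|}\prod_{l=1}^j(X_{a_l}+X_{b_l}-2v)^{e_l},\qquad
P_0=q\prod_{l=2}^j(\epsilon_{a_l}-\epsilon_{b_l}).
\]
Then $P_0$ is $j$-alternating and satisfies $DP_0=0$. Its degree in the $s_p$ is $2r+j-1=3d-g-1$. Extend it by Lemma~\ref{lem:extend}, and let $n$ now be the enlarged number of markings. Write $P_0=\sum\epsilon_SQ_S$. By Lemma~\ref{lem:gauss} and \eqref{eq:exp}, the coefficient of $x^{j+1}$ gives
\begin{equation}\label{eq:raw}
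\bigl[P_2|_{\epsilon=X}\bigr]+\Bigl[\sum_SX_S\Bigl(\sum_{p\notin S}\mathsf a_p+\sum_{p\in S}\mathsf b_p\Bigr)Q_S\Bigr]-\frac{15}2\kappa_1\bigl[P_0|_{\epsilon=X}\bigr]=0,
\end{equation}
where $X_S=\prod_{p\in S}X_p$. All three terms are $j$-alternating, so by Lemma~\ref{lem:res} we only have to compute their images under $\res$.

We first eliminate $P_2$. Each of its terms contains $j+1$ different $\epsilon_p$, while only $j$ of the $X_p-v$ survive under $\res$. Hence $\res(P_2|_{\epsilon=X-v})=0$. The derivative of $P_2|_{\epsilon=X-w}$ with respect to $w$ is $-(DP_2)|_{\epsilon=X-w}$, and $DP_2=-UP_0$. Therefore
\[
\res\bigl(P_2|_{\epsilon=X}\bigr)=-\res\int_0^v(UP_0)|_{\epsilon=X-w}\,dw.
\]

We now collect the first two terms of \eqref{eq:raw} according to the marking $p$ on which the operator acts. In each case the operators below are applied to $q$, and the result is then restricted.

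A marking $p$ outside the pairs $2,\dots,j$ contributes $\xi_2\cdots\xi_j$ times
\[
\mathsf a_p-\bigl(vX_p-\tfrac12v^2\bigr)\square_p=2X_p(X_p-v)^2\partial_p^2+(8X_p^2-6vX_p+3v^2)\partial_p+\tfrac52X_p,
\]
where $\partial_p=\partial/\partial X_p$. For the $n-2j+1$ such markings other than $a_1$, this restricts to $5v^2\partial_p+\frac52v$.

A pair $(a,b)=(a_l,b_l)$ with $l\ge2$ contributes $\prod_{k\ne1,l}\xi_k$ times
\[
X_a(\mathsf b_a+\mathsf a_b)-X_b(\mathsf b_b+\mathsf a_a)+\bigl(\tfrac12v^2X_a-\tfrac16v^3\bigr)(\square_a-\square_b).
\]
By \eqref{eq:ops}, at $X_b=v$ and $X_a=v+\xi_l$ this operator equals
\[
\xi_l\Bigl(\tfrac23X_a\xi_l^2\,\partial_a^2+(6X_a^2-2vX_a+v^2)\,\partial_a+5v^2\partial_b+\tfrac{21}2(X_a+v)\Bigr).
\]

The last term of \eqref{eq:raw} contributes $\xi_2\cdots\xi_j$ times $-\frac52(2g-2+n)v$, by Lemma~\ref{lem:res}(2).

In the coordinates $(v,\xi)$, the operators $5v^2\partial_p$ for the markings restricted to $v$ add up to $5v^2(\partial_v-\sum_l\partial_{\xi_l})$. Put $\vartheta_l=\xi_l\partial_{\xi_l}$. The total is then $\xi_2\cdots\xi_j$ times the result of applying
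\begin{align*}
&(v+\xi_1)\bigl(2\vartheta_1(\vartheta_1-1)+\tfrac52\bigr)+(8\xi_1+10v)\vartheta_1+5v^2\partial_v+\tfrac52(3-2j-2g)v\\
&\quad+\sum_{l\ge2}\Bigl(\tfrac23(v+\xi_l)\vartheta_l(\vartheta_l-1)+(6\xi_l+10v)\vartheta_l+\tfrac{21}2(\xi_l+2v)\Bigr)
\end{align*}
to $\res q=\xi_1v^{r-1-|e|}\xi^e$. Using $g=2j+r$, this operator multiplies $\res q$ by
\begin{align*}
&\sum_l\tfrac16(2e_l+7)(2e_l+9)\,\xi_l+\tfrac23e_1(2e_1+7)\,\xi_1\\
&\quad+\Bigl(6(j-1)+\tfrac13\sum_le_l(2e_l+13)+\tfrac23e_1(2e_1+4)\Bigr)v.
\end{align*}
Multiplying by $6$ and applying Lemma~\ref{lem:res}(1) gives \eqref{eq:rec}.
\end{proof}

\subsection{Proof of the Growth Theorem}

For $T\subset\{1,\dots,j\}$ with $|T|\le r$, let $\phi_T=\phi(\sum_{i\in T}1_i)$. We show that $V_n$ is spanned by the $\phi_T$ with $|T|=\min(r,j-1)$.

By \eqref{eq:rec}, the class $K_i(e)$ does not depend on $i$. It therefore vanishes for all $i$ as soon as some entry of $e$ is zero. For such $e$, and for $e_i\ge1$, we get
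\[
\phi(e+1_i)=-\frac{2e_i+4}{2e_i+7}\,\phi(e).
\]
So every $\phi(e)$ whose support $T$ is a proper subset is a multiple of $\phi_T$. Substituting this into \eqref{eq:rec} gives
\begin{equation}\label{eq:T}
63\sum_{l\notin T}\phi_{T\cup l}+36\,(j-1-|T|)\,\phi_T=0\qquad\text{for }|T|<\min(r,j).
\end{equation}
Thus each $\phi_T$ with $|T|<\min(r,j-1)$ is a combination of classes indexed by larger sets.

It remains to treat the $e$ with full support, which occur only if $r\ge j$. Then \eqref{eq:T} with $|T|=j-1$ gives $\phi(1,\dots,1)=0$. Suppose that $e$ has full support, $|e|<r$ and $\phi(e)=0$. Each $\phi(e+1_l)$ is then a positive multiple of the common class $K=K_l(e)$, so \eqref{eq:rec} says that a positive multiple of $K$ is zero. By induction, $\phi(e)=0$ for every $e$ with full support. This proves
\[
\gamma\le\binom j{\min(r,j-1)}.
\]

Finally, let $2\le r\le j/2$ and put $u=j-2r$. Then $d=3r+u$ and $g=5r+2u\le6r+2u-2$. By the Specht Theorem, $F_{r,u}$ is a nonzero element of $I^d(M_{g,n})$. It generates a copy of the irreducible representation $S^{(n-j,j-r,r)}$. By Section~\ref{sec:reps}, the $j$-alternating vectors of this representation form a space of dimension
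\[
\dim S^{(j-r,r)}=\binom jr-\binom j{r-1}.
\]
These vectors are invisible, while the visible quotient of $V_n$ has dimension $j$. This gives the lower bound for $\gamma$ and completes the proof. \hfill$\Box$

\end{document}
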